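\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathrm N}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\bPic}{\mathbf{Pic}}
\title[Tignol homology and sharpness over curves]{Tignol homology over quadric function fields:\\ arbitrary degree and sharpness over curves}
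\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $L/F$ be a multiquadratic extension of degree $2^n$, with $n\ge3$ and $\operatorname{char}F\ne2$. We give generators for the part of the first homology of Tignol's complex which vanishes over the function field of a quadric. Its dimension is at most $(2^n-1)(2^{n-1}-1)/3-1$. For four-dimensional forms of square discriminant we find the optimal bound for every splitting pattern of the associated quaternion algebra. Each positive bound is attained over the function field of a genus one curve over a number field, and never over a number field. For $n=3$ each positive bound is attained over $\Q(t)$; for $n\ge4$ the largest one is not. This extends a theorem of Xu from $n=3$ to all $n$ and answers Xu's question on the least transcendence degree.
\end{abstract}
\maketitle

\section{Introduction}
A sum of quaternion symbols with first slots in a fixed group of square classes may vanish in the Brauer group without being a formal sum of split symbols of the same kind. The first homology of Tignol's complex measures this phenomenon. How much of it can the function field of one quadric destroy, and how small can the ground field be when the loss is greatest? Xu \cite{Xu} answered the first question for triquadratic extensions and left the second open. We answer both for multiquadratic extensions of every degree.

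All fields have characteristic different from two, and quadratic forms are nondegenerate. Let $L/F$ be a multiquadratic extension of degree $2^n$, $n\ge3$, with Galois group $G$ and space of square classes $V\subset F^\times/F^{\times2}$. We do not distinguish a square class from a representative, or an algebra from its Brauer class. For a subspace $W\subseteq V$ put $\dot W=W\setminus\{0\}$, and let $F_W$ be the corresponding subfield. Lines and planes are subspaces of dimension one and two; we call them \emph{small} subspaces. For $d\in\dot V$ let $\N_d$ and $\sigma_d$ be the norm and the conjugation of $F_d=F(\sqrt d)$. Put
\[
 \B(V,F)=\frac{V\otimes F^\times}{\langle d\otimes\N_df: d\in\dot V,\ f\in F_d^\times\rangle},
 \qquad \beta:\B(V,F)\to\Br(F),\quad d\otimes c\mapsto(d,c).
\]
The first homology of Tignol's complex \cite{Tignol,STW} is $N_1(L/F)=\ker\beta$. For $n=3$ it is naturally isomorphic to the norm quotient used in \cite{Xu}; see \cite[Proposition 3]{Gille}. Nonzero examples go back to \cite{STW}, and Sivatski \cite{Siv} showed that its dimension is unbounded. For a form $q$ of dimension at least three put
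\[
 \K(L/F;F(q))=\ker\bigl(N_1(L/F)\longrightarrow N_1(L(q)/F(q))\bigr).
\]

A \emph{pattern} is a set $\mathcal S$ of nonzero subspaces of $V$ which contains every subspace containing one of its members. The pattern of a quaternion division algebra $Q/F$ consists of the $W$ for which $F_W$ splits $Q$. Given $\mathcal S$, let $S$ be the set of vectors spanning a line in $\mathcal S$, and let $\mathcal T_0$ be the set of planes in $\mathcal S$ disjoint from $S$. Define
\[
 b(\mathcal S)=\begin{cases}\max\{|\mathcal T_0|-1,0\},&S=\varnothing,\\ |\mathcal T_0|,&S\ne\varnothing.\end{cases}
\]
For $n=3$, Xu \cite[Theorem 1.3]{Xu} proved that $b(\mathcal S)$ bounds the dimension of the kernel for the norm form of $Q$, and realised each positive bound over a field of transcendence degree two over $\Q$. The examples of transcendence degree one in \cite{Xu} have kernels of dimension one. Our main result is the following.

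\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $Q/F$ be a quaternion division algebra with pattern $\mathcal S$ and reduced norm form $q$. Then
\begin{equation}\label{eq:bound}
 \dim_{\F_2}\K(L/F;F(q))\le b(\mathcal S).
\end{equation}
\item Let $l_0/k_0$ be any multiquadratic extension of global fields of degree $2^n$, and let $\mathcal S$ be any nonempty pattern in its space of square classes. There are a finite extension $k/k_0$ linearly disjoint from $l_0$, a genus one curve $\Gamma/k$ and a quaternion algebra $Q/k$ with the following property. For $F=k(\Gamma)$ and $L=l_0F$, the algebra $Q_F$ is division with pattern $\mathcal S$, and equality holds in \eqref{eq:bound}.
\item Let $k$ be any global field and let $\mathcal S$ be a pattern in $\F_2^3$ with $b(\mathcal S)>0$. There are a triquadratic extension $L$ of $F=k(t)$, an identification $V\simeq\F_2^3$ and a quaternion algebra $Q/k$ such that $Q_F$ is division with pattern $\mathcal S$ and equality holds in \eqref{eq:bound}.
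\end{enumerate}
\end{theorem}

The next corollary settles, in every degree, the question raised in \cite[Remark 6.7]{Xu}.

\begin{corollary}\label{cor:trdeg}
Let $\mathcal S$ be a pattern in $\F_2^n$. Among the finitely generated fields over $\Q$ over which $\mathcal S$ occurs with equality in \eqref{eq:bound}, the least transcendence degree is zero if $b(\mathcal S)=0$ and one otherwise.
\end{corollary}

The remaining quadrics are covered by the following extension of \cite[Theorems 1.1 and 1.2]{Xu} from triquadratic to multiquadratic extensions.

\begin{theorem}\label{thm:other}
The group $\K(L/F;F(q))$ is zero if $q$ is isotropic, if $\dim q\ge5$, or if $\dim q=4$ and the discriminant of $q$ is not in $V$. Suppose that $q=\langle e,-a,-c,ac\rangle$ is anisotropic, with $e\in\dot V$, and that exactly $s$ planes through $e$ split $(a,c)$. Then
\[
 \dim_{\F_2}\K(L/F;F(q))\le\max\{s-1,0\}\le2^{n-1}-2.
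\]
The value $2^{n-1}-2$ is attained over the function field of a genus one curve over a number field, and over $\Q(t)$ if $n=3$.
\end{theorem}

Let $p_n=(2^n-1)(2^{n-1}-1)/3$ be the number of planes in $V$.

\begin{corollary}\label{cor:max}
For every form $q$ of dimension at least three, $\dim_{\F_2}\K(L/F;F(q))\le p_n-1$. This bound is attained in transcendence degree one over $\Q$. If $k$ is a global field with at most one dyadic place, for example $k=\Q$, it is attained over $k(t)$ if and only if $n=3$.
\end{corollary}

The upper bounds are proved in Sections~\ref{sec:descent} and~\ref{sec:quadrics}. As in \cite[Section 2]{Xu}, we study the divisors of the functions in a norm relation; here the point is that every relation decomposes into relations supported on lines and planes. Section~\ref{sec:criterion} detects independence of the resulting generators in the Picard group of a curve. The examples of Section~\ref{sec:sharp} come from the genus one curves of Section~\ref{sec:twist}. Their relative Brauer groups are given by a known cup product formula \cite{Han,CK}, and we choose the twisting parameter so as to exclude all unwanted divisor classes. Thus all generators are detected on one curve, whereas the construction in \cite{Xu} uses a separate specialisation for each. Section~\ref{sec:limits} proves the corollaries.

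\section{Descent and systems of divisors}\label{sec:descent}
The following lemma is classical; see \cite{Tignol,STW}.

\begin{lemma}\label{lem:small}
For a small subspace $W$, the map $\beta:\B(W,F)\to{}_2\Br(F_W/F)$ is bijective.
\end{lemma}
\begin{proof}
For a line this is the usual description of $\Br(F_d/F)$. For $W=\langle a,c\rangle$, every class in the target is $(a,x)+(c,y)$ by Albert's theorem. If this sum is zero, the common slot lemma gives $z\in F^\times$ with $(a,xz)=(c,yz)=(ac,z)=0$. Then $a\otimes x+c\otimes y=a\otimes xz+c\otimes yz+ac\otimes z$ is zero in $\B(W,F)$.
\end{proof}

For $\gamma\in{}_2\Br(F_W/F)$ let $\delta_W(\gamma)$ be the image in $\B(V,F)$ of its preimage in $\B(W,F)$. This is additive in $\gamma$ and compatible with scalar extension. It does not change when a line splitting $\gamma$ is replaced by a plane containing it.

Let $X/F$ be smooth, projective and geometrically integral, with $\Pic(X)$ torsion-free. Write $X_W$ and $X_d$ for its extensions to $F_W$ and $F_d$, and put
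\[
 J_X=\ker\bigl(\B(V,F)\longrightarrow\B(V,F(X))\bigr).
\]
A \emph{system} is a family $D=(D_d)_{d\in\dot V}$ with $D_d\in\Div(X_d)$. It is \emph{balanced} if $\sum_d d\otimes\N_dD_d=0$ in $V\otimes\Div(X)$. Suppose that $D$ is balanced and principal, say $D_d=\divis f_d$. Since $\Pic(X)$ is torsion-free, $\sum_d d\otimes\N_df_d$ lies in the subgroup $V\otimes F^\times$ of $V\otimes F(X)^\times$. Its class $\theta(D)\in\B(V,F)$ depends only on $D$. The map $\theta$ is additive, and by definition its image is $J_X$.

Call a system \emph{rational} if its components are pulled back from $X$. Such a system is balanced. If it is principal, then $\theta(D)=0$: the maps $\Pic(X)\to\Pic(X_d)$ are injective, so one may take $f_d\in F(X)^\times$.

For a small subspace $W$ and $A\in\Div(X_W)$, define a balanced system $[W,A]$ by
\[
 [W,A]_d=\begin{cases}2A,&W\text{ a line},\ d\in\dot W,\\ \N_{F_W/F_d}A,&W\text{ a plane},\ d\in\dot W,\\0,&d\notin W.\end{cases}
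\]

\begin{lemma}\label{lem:decompose}
Every balanced system is the sum of a rational system and systems of the form $[W,A]$.
\end{lemma}
\begin{proof}
We may assume that the system lies over one prime divisor $x$ of $X$. Let $W_x\subseteq V$ consist of the classes which are squares in the function field of $x$. For $d\notin W_x$, the component $D_d$ is a multiple of the pullback of $x$. For $d\in\dot W_x$ write $D_d=m_d'x_d'+m_d''x_d''$, where $x_d',x_d''$ are the primes over $x$. The system is balanced precisely when $\sum_{d\in\dot W_x}(m_d'+m_d'')d=0$.

The linear relations among the vectors of $\dot W_x$ are generated by the relations $\sum_{d\in\dot W}d=0$ for planes $W\subseteq W_x$. For such a plane $x$ splits completely in $X_W$. If $A$ is a prime over $x$, then $[W,A]$ has $m_d'+m_d''=1$ for all $d\in\dot W$. After subtracting such systems we may therefore assume that every $m_d'-m_d''$ is even. The identity $D_d=m_d''(x_d'+x_d'')+(m_d'-m_d'')x_d'$ now gives the assertion.
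\end{proof}

\begin{proposition}\label{prop:kernel}
Suppose there is $H\in\Div(X)$ such that every component of every system $[W,A]$ is linearly equivalent to a multiple of $H$. Then $J_X$ is generated by the classes $\delta_W(\gamma)$, where $W$ is small and $\gamma\in{}_2\Br(F)$ is split by both $F_W$ and $F(X)$.
\end{proposition}
\begin{proof}
These classes lie in $J_X$ by Lemma~\ref{lem:small} over $F(X)$. Conversely, decompose a principal balanced system $D$ by Lemma~\ref{lem:decompose}. Subtract multiples of $H$ from the components of each summand $[W_j,A_j]$ to obtain a principal balanced system $D^j$ supported on $\dot W_j$. Then $D-\sum_jD^j$ is rational and principal, so $\theta(D)=\sum_j\theta(D^j)$. Each $\theta(D^j)$ comes from $\B(W_j,F)$, and its Brauer class is split by $F(X)$.
\end{proof}

In particular $J_X=0$ for projective space. Hence $\B(V,F)$ injects into $\B(V,F')$ when $F'/F$ is purely transcendental.

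\section{Conics and quadric surfaces}\label{sec:quadrics}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Let $C$ be the conic of $Q$. The field $F(q)$ is purely transcendental over $F(C)$, so $\K(L/F;F(q))=J_C\cap\ker\beta$. The nonzero components of $[W,A]$ have degree $2\deg A$. Thus Proposition~\ref{prop:kernel} applies, with $H$ of degree two. Since $\Br(F(C)/F)=\{0,Q\}$, we obtain
\begin{equation}\label{eq:JC}
 J_C=\langle\delta_W(Q):W\in\mathcal S\text{ small}\rangle.
\end{equation}
Any two lines lie in a plane. Hence all the lines in $\mathcal S$ and all the planes meeting $S$ give the same class. So $J_C$ has $|\mathcal T_0|$ generators if $S=\varnothing$, and $|\mathcal T_0|+1$ otherwise. Every generator has Brauer class $Q\ne0$, which gives \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of the vanishing and the bounds in Theorem~\ref{thm:other}]
Let $X$ be the quadric of $q$ and $H$ a hyperplane section. If $q$ is isotropic, $X$ is rational. In the other two cases of the first assertion, $H$ generates every $\Pic(X_W)$ and $\Br(F(X)/F)=0$. Proposition~\ref{prop:kernel} then gives $J_X=0$.

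Let $q=\langle e,-a,-c,ac\rangle$ be anisotropic, and put $Q=(a,c)$ and $K=F_e$. We use the following standard facts, for which see \cite[Section 3]{Xu}. The algebra $Q_K$ is division, $X_K$ is a product of two copies of its conic, and $\Br(F(X)/F)=0$. If $e\notin W$, then $\Pic(X_W)=\Z H$. If $e\in W$, then in terms of the two rulings $\Pic(X_W)\subseteq\Z^2$, with $H=(1,1)$, and a class $(u,v)$ belongs to $\Pic(X_W)$ if and only if $u-v$ is even or $F_W$ splits $Q$. Choose $H'\in\Div(X_K)$ of class $(2,0)$, and write $\N_eH'=2H+\divis h$.

Decompose a principal balanced system $D$ as in Lemma~\ref{lem:decompose}, with summands $[W_j,A_j]$. If $e\in W_j$ and $A_j$ has class $(u,v)$, put $\epsilon_j=u-v$; the component at $e$ then has class $(2u,2v)=2vH+\epsilon_jH'$. If $e\notin W_j$, put $\epsilon_j=0$. Subtract $\epsilon_jH'$ at $e$, and suitable multiples of $H$, to obtain a principal system $D^j=(\divis f_d^j)$ supported on $\dot W_j$. Then
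\[
 c_j=\sum_d d\otimes\N_df_d^j+\epsilon_j\,e\otimes h
\]
has zero divisor in $W_j\otimes\Div(X)$, so $c_j\in W_j\otimes F^\times$. The component of $D-\sum_jD^j$ at $e$ is principal, and $H,H'$ are independent. Hence $\sum_j\epsilon_j=0$, the system $D-\sum_jD^j$ is rational, and $\theta(D)=\sum_jc_j$.

Over $F(X)$ we have $\beta(c_j)=\epsilon_j(e,h)$. If $\epsilon_j$ is even, it follows that $c_j=0$ in $\B(V,F)$. If $\epsilon_j$ is odd, then $W_j$ is a plane through $e$ splitting $Q$, and $c_j=\delta_{W_j}(\gamma)$ for a class $\gamma$ independent of $j$. This class is split by $K(X)$, so $\gamma=mQ+\gamma'$ with $m\in\F_2$ and $\gamma'\in\Br(K/F)$. The number of odd $\epsilon_j$ is even, so the terms $\delta_{W_j}(\gamma')=\delta_{\langle e\rangle}(\gamma')$ cancel. This proves one inclusion in
\begin{equation}\label{eq:nonsquare}
 \K(L/F;F(q))=\langle\delta_W(Q)+\delta_{W'}(Q):W,W'\text{ planes through $e$ splitting }Q\rangle.
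\end{equation}
The other holds because $K(X)$ splits $Q$, so that each $\delta_W(Q)$ becomes $\delta_{\langle e\rangle}(Q)$ over $F(X)$. There are $2^{n-1}-1$ planes through $e$, and the bounds follow.
\end{proof}

\section{An independence criterion over curves}\label{sec:criterion}
For a smooth projective geometrically integral curve $\Delta$ over a field $K$, let $\bPic(\Delta)$ be the group of Galois invariant divisor classes over a separable closure. There is an exact sequence, functorial in $\Delta$ and $K$,
\begin{equation}\label{eq:obstruction}
 0\longrightarrow\Pic(\Delta)\longrightarrow\bPic(\Delta)\xrightarrow{\ \partial\ }\Br(K)\longrightarrow\Br(K(\Delta)).
\end{equation}
On the conic of $Q$, the class of degree one has obstruction $Q$.

Let $F=k(\Gamma)$ for such a curve $\Gamma/k$. Let $\Gamma_W$ be the normalisation of $\Gamma$ in $F_W$. We regard it as a curve over its field of constants $k_W$, and assume that it is smooth. Put $l=k_V$. Divisor classes on $\Gamma_W$ are pulled back to $\Gamma_V$ without change of notation.

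\begin{proposition}\label{prop:criterion}
Let $Q/k$ be a quaternion algebra which is split by $l$ and is division over $F$. Let $\phi$ be a $G$-invariant homomorphism from $\Pic(\Gamma_V)$ to an $\F_2$-vector space, vanishing on $\Pic(\Gamma_W)$ for every small $W$. Let $I$ be a set of small subspaces, and for $W\in I$ let $M_W\in\bPic(\Gamma_W)$ satisfy $\partial M_W=Q$. If $\sum_{W\in I}\delta_W(Q)=0$ in $\B(V,F)$, then $|I|$ is even and $\sum_{W\in I}\phi(M_W)=0$.
\end{proposition}
Since $l$ splits $Q$, the pullback of $M_W$ does lie in $\Pic(\Gamma_V)$.
\begin{proof}
Let $C/k$ be the conic of $Q$, and let $H$ be a point of degree two on $C$. For $W\in I$ choose $P_W\in C(F_W)$, which exists by \eqref{eq:obstruction}. It defines a morphism $\Gamma_W\to C$. The pullback of the class of degree one differs from $M_W$ by an element of $\Pic(\Gamma_W)$, so we may assume that it equals $M_W$.

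On $C_F$ let $D^W$ be the principal balanced system with components $[W,P_W]_d-H$ for $d\in\dot W$, and zero elsewhere. By Lemma~\ref{lem:small}, $\theta(D^W)$ is $0$ or $\delta_W(Q)$. We prove the proposition with $\theta(D^W)$ in place of $\delta_W(Q)$. The case $|I|=1$ then shows that $\theta(D^W)\ne0$, so the two statements agree.

Suppose that $\sum_{W\in I}\theta(D^W)=0$. Choose $f_d\in F_d(C)^\times$ with divisor $\sum_{W\in I}D^W_d$. After multiplying the $f_d$ by elements of $F_d^\times$, we have $\sum_d d\otimes\N_df_d=0$ in $V\otimes F(C)^\times$. Put $r=\prod_d f_d/\sigma_df_d\in L(C)^\times$.

\emph{Step 1: there is $w\in L(C)^\times$ with $w^4r\in F(C)^\times$.} Let $g_1,\ldots,g_n$ be a basis of $G$, and let $V_i$ be the set of $d$ with $g_i\sqrt d=-\sqrt d$. Then $\prod_{d\in V_i}\N_df_d=s_i^2$ with $s_i\in F(C)^\times$. The elements $u_i=s_i^{-1}\prod_{d\in V_i}f_d$ satisfy
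\[
 u_i\,g_i(u_i)=1,\qquad \frac{g_i(u_j)}{u_j}=\prod_{d\in V_i\cap V_j}\frac{\sigma_df_d}{f_d}=\frac{g_j(u_i)}{u_i}.
\]
They therefore define a cocycle on $G$, and Hilbert 90 gives $w$ with $u_i=g_i(w)/w$. Since $g_i(r)/r=u_i^{-4}$, the function $w^4r$ is invariant.

\emph{Step 2: the divisor of $w$.} On $C_L$, the divisor $\sum_d(1-\sigma_d)D^W_d$ equals $4P_W-2\N_{F_W/F}P_W$ for a line and $4P_W-\N_{F_W/F}P_W$ for a plane. Hence $\divis w+\sum_{W\in I}P_W$ is $G$-invariant, and comes from $C_F$. As $\Pic(C_F)=\Z H$, we may multiply $w$ by an element of $F(C)^\times$ and assume that this divisor is $jH$. On the surface $C\times_k\Gamma_V\simeq\mathbb P^1_l\times_l\Gamma_V$ we then have
\[
 \divis w=j\,(H\times\Gamma_V)-\sum_{W\in I}\overline P_W+C\times Y,\qquad Y\in\Div(\Gamma_V),
\]
where $\overline P_W$ is the graph of $\Gamma_V\to\Gamma_W\to C$. The Picard group of this surface is $\Z\oplus\Pic(\Gamma_V)$, and $\overline P_W$ has class $(1,M_W)$. Thus $|I|=2j$, and $Y$ has class $\sum_{W\in I}M_W$.

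\emph{Step 3: $\phi(Y)=0$.} Fix a closed point $x\in\Gamma$. Let $W_x\subseteq V$ consist of the classes which are squares in the completion at $x$. There are $|W_x|$ points $y$ over $x$, with a common ramification index $e_x\le2$. Write $\ord_y$ for the valuation along $C\times y$. The norm of $r$ to $F(C)$ is $1$, so $\sum_{y|x}\ord_yr=0$. Therefore
\[
 4\sum_{y|x}\ord_yw=e_x\,|W_x|\,\ord_x(w^4r).
\]
If $e_x|W_x|\ge8$, the multiplicities of $Y$ over $x$ have even sum. As $\phi$ is $G$-invariant, it kills this part of $Y$. Otherwise put $W=W_x$ if $e_x=1$, and $W=W_x+\langle d\rangle$ with $d\in V$ of odd valuation at $x$ if $e_x=2$. Then $\dim W\le2$, and $\Gamma_W$ already has $|W_x|$ points over $x$, each with ramification index $e_x$. Every $y$ is thus the pullback of a point of $\Gamma_W$, and $\phi(y)=0$.
\end{proof}

\section{Twists of an elliptic curve}\label{sec:twist}
Fix $\mu\in k$ with $\mu(\mu^2-1)(\mu^4-\mu^2+1)\ne0$, and put $\nu=(1+\mu)/(1-\mu)$. For $d,\alpha\in k^\times$ consider the smooth projective curves
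\begin{align*}
 E_d&:\ du^2=p(x),& p(x)&=x(x+1)(x+\mu^2),\\
 \Delta_d&:\ dz^2=f_\alpha(t),& f_\alpha(t)&=\alpha(t^2-\alpha)(t^2-\nu^2\alpha).
\end{align*}
Let $O$ be the origin of $E_d$ and $\eta=(0,0)$. Translation by $\eta$ is $\tau(x,u)=(\mu^2/x,-\mu^2u/x^2)$. For an extension $K/k$ we have the homomorphism of descent by two-isogeny \cite[X.4.9]{Sil},
\[
 \kappa:E_d(K)\longrightarrow K^\times/K^{\times2},\qquad \kappa(x,u)=dx\ \ (x\ne0),\qquad\kappa(O)=\kappa(\eta)=1.
\]
Its image is finite when $K$ is a global field. The substitution
\[
 t=\sqrt\alpha\,\frac{x-\mu}{x+\mu},\qquad z=\frac{4\mu\alpha\sqrt\alpha}{1-\mu}\cdot\frac{u}{(x+\mu)^2}
\]
is an isomorphism $E_d\simeq\Delta_d$ over $k(\sqrt\alpha)$. The map $\tau$ changes the signs of $t$ and $z$, so $\Delta_d$ is the twist of $E_d$ by $\tau$ along $k(\sqrt\alpha)/k$. The divisor $O+\eta$ descends to $\Delta_d$; let $h$ be its class.

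Part (2) of the next lemma is a special case of the formula for torsors of cyclic type in \cite[Section 4.1]{CK}; see also \cite{Han}. We include the short computation.

\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item $(d,\kappa(R))=0$ in $\Br(K)$ for every $R\in E_d(K)$.
\item If $\Delta_d(K)=\varnothing$, then $\bPic(\Delta_{d,K})=E_d(K)\oplus\Z h$, and $\partial(R+jh)=(\alpha,\kappa(R))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At points of order at most two, $\kappa$ is $1$ or $-d$. At other points $dx\,(u/x)^2=(x+\mu)^2+(1-\mu)^2x$. Hence $(dx,-x)=0$, and adding $(dx,-dx)=0$ gives the assertion.

(2) An invariant class of degree one would give a rational point, so all degrees are even. Translations act trivially on classes of degree zero, which gives the decomposition. The twisted conjugation sends $R-O$ to $\tau(R-O)$. If $(1-\tau)(R-O)=\divis\psi$ with $\psi\in K(E_d)$, then $\psi\cdot\tau^*\psi$ is constant and $\partial R=(\alpha,\psi\cdot\tau^*\psi)$. For $R=\eta$ take $\psi=x$; the constant is $\mu^2$. For $R=(x_0,u_0)$ with $x_0\ne0$ take
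\[
 \psi=\frac{u-(u_0/x_0)x}{x-\mu^2/x_0}.
\]
At $O$ the leading terms of $\psi$ and $\tau^*\psi$ are $u/x$ and $x_0u/x^2$. The constant is therefore $x_0/d$.
\end{proof}

In the situation of (2) we extend $\kappa$ to $\bPic(\Delta_{d,K})$ by $\kappa(h)=1$. A fibre of $t:\Delta_d\to\mathbb P^1$ has class $2O=h-(\eta-O)$, so $\kappa$ is trivial on classes pulled back from $\mathbb P^1$.

For Theorem~\ref{thm:main}(3) we need three curves $E_d$, each with two suitable points. We use a parametrised family of twists of rank at least two; such families are familiar from \cite{ST}. Put $d_4=d_1d_2d_3$ below.

\begin{lemma}\label{lem:three}
Let $k$ be a global field. There are $d_1,d_2,d_3\in k^\times$ and $y_{ij}\in\kappa(E_{d_i}(k))$, for $1\le i\le3$ and $j=1,2$, with the following properties.
\begin{enumerate}
\item The nine square classes $d_i,y_{ij}$ are independent.
\item Let $1\le r<s\le4$, let $i\in\{1,2,3\}\setminus\{r,s\}$, and let $j\in\{1,2\}$. There is a place $v$ of $k$ at which $d_rd_s$ is a square, and $(d_r,y_{i'j'})_v\ne0$ precisely for $(i',j')=(i,j)$.
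\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the affine conic $x_1+x_2+x_3=-1-\mu^2$, $x_1x_2+x_1x_3+x_2x_3=\mu^2$. It is nondegenerate because $\mu^4-\mu^2+1\ne0$. It contains the permutations of $(0,-1,-\mu^2)$, and so satisfies weak approximation. At a point of $Z$ we have $p(x_j)=x_1x_2x_3$ for all $j$. We shall choose three points $\mathbf x_i=(x_{i1},x_{i2},x_{i3})\in Z(k)$ with nonzero coordinates, and put
\[
 d_i=x_{i1}x_{i2}x_{i3},\qquad y_{ij}=d_ix_{ij}.
\]
Then $(x_{ij},1)\in E_{d_i}(k)$ has image $y_{ij}$ under $\kappa$.

Each $x_j$ has a simple zero on $Z$ at which the other two coordinates are nonzero. By Hensel's lemma, for almost all $v$ there is a point of $Z(k_v)$ \emph{of type $j$}, meaning that $x_j$ is a uniformiser and the other coordinates are units. The same zeros show that $x_1,x_2,x_3$ are geometrically independent modulo squares. The Weil bounds and Hensel's lemma therefore give, for almost all $v$, points of $Z(k_v)$ whose coordinates are units with any prescribed quadratic characters.

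We impose the following conditions at distinct nondyadic places, by weak approximation. For each $i,j\le3$ use a place where $\mathbf x_i$ has type $j$ and the other two points have unit coordinates. The $x_{ij}$ are then independent, which gives (1).

For (2) with $s\le3$, let $\mathbf x_i$ have type $3-j$, and let $\mathbf x_r,\mathbf x_s$ have unit coordinates with $d_r,d_s$ nonsquares. Then $y_{ij}$ is the only one of the six classes with odd valuation. For (2) with $s=4$, write $\{1,2,3\}=\{r,i,i_0\}$. Let $\mathbf x_r$ have type $1$, and let the coordinates of $\mathbf x_{i_0}$ be square units. Let those of $\mathbf x_i$ be units, with exactly $x_{ij}$ and $x_{i3}$ nonsquares. Then $d_rd_4\equiv d_id_{i_0}$ is a square and $d_r$ is a uniformiser. Among the four units $y_{i'j'}$ with $i'\ne r$, only $y_{ij}$ is a nonsquare. Finally $(d_r,y_{rj'})=0$ by Lemma~\ref{lem:twist}(1).
\end{proof}

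\section{Sharpness}\label{sec:sharp}
We prove parts (2) and (3) of Theorem~\ref{thm:main} together, referring to them as cases (A) and (B). The element $\alpha\in k^\times$ will be chosen last. In both cases $V$ has a subspace $V_c\subset k^\times/k^{\times2}$, defining an extension $l/k$.
\begin{itemize}
\item[(A)] $F=k(\Delta_1)$, and $V=V_c$ is the space of square classes of $l_0/k_0$. The field $k$ is chosen in Lemma~\ref{lem:points}.
\item[(B)] $F=k(t)$, and $V$ has basis $a_1,a_2,a_3$, where $a_i=d_if_\alpha$ and the $d_i$ are those of Lemma~\ref{lem:three}. Here $V_c=\langle d_1d_2,d_1d_3\rangle$ and $V\setminus V_c=\{a_1,a_2,a_3,a_4\}$.
\end{itemize}
For $U\subseteq V$ put $U_c=U\cap V_c$, and let $k_U\subseteq l$ be the corresponding field. In case (A) we have $\Gamma_U=\Delta_d\otimes k_U$ with $d=1$. In case (B) the same holds with $d=d_i$ if $a_i\in U$. For all these $U$ put
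\[
 \Sigma_U=\kappa(E_d(k_U))\subset k_U^\times/k_U^{\times2}.
\]
For the remaining subspaces, namely $U\subseteq V_c$ in case (B), we have $\Gamma_U=\mathbb P^1_{k_U}$. There we put $\Sigma_U=1$, and take $\kappa$ to be trivial. The groups $\Sigma_U$ are finite and do not depend on $\alpha$.

Let $\W$ be the set of minimal members of $\mathcal S$.

\begin{lemma}\label{lem:points}
One can choose $k$ in case \textup{(A)}, the identification $V\simeq\F_2^3$ in case \textup{(B)}, a partition $\W=\W_0\sqcup\W_1$, and elements $y_W\in k^\times$ for $W\in\W$, such that:
\begin{enumerate}
\item $\W_0$ consists of one subspace of $V_c$ or of two lines in $V_c$, and $y_W=1$ for $W\in\W_0$;
\item the $y_W$ with $W\in\W_1$ are independent modulo $l^{\times2}$, and $y_W\in\Sigma_W$;
\item if $I\subseteq\W_1$ and $U\subseteq V$ satisfy $W_c\subseteq U_c$ for all $W\in I$ and $\prod_{W\in I}y_W\in\Sigma_U$, then $W\subseteq U$ for all $W\in I$.
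\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case \textup{(A)}.} Take $\mu\in k_0$, and let $\W_0$ consist of any one member of $\W$. For each $W\in\W_1$ choose two finite places $v_W,v_W'$ of $k_0$. We take them all distinct, unramified in $l_0$, prime to $\mu(\mu^2-1)$, and with residue fields of more than three elements. Choose $y_W\in k_0^\times$ such that $v_W(y_W)=1$, $v_W'(y_W+1)=1$, and $p(y_W)$ is a unit at the other chosen places. The valuations show that the elements $y_W$ and $p(y_W)$ are independent modulo $l_0^{\times2}$. Let $k$ be generated over $k_0$ by the square roots of the $p(y_W)$. It is linearly disjoint from $l_0$, and the points $(y_W,\sqrt{p(y_W)})\in E_1(k)$ give (2). Condition (3) is automatic.

\emph{Case \textup{(B)}.} Since $b(\mathcal S)>0$, there is a plane $\Pi\in\mathcal T_0$. Identify $V_c$ with $\Pi$ if $S=\varnothing$, and with a plane meeting $S$ otherwise. In the second case $\Pi$ contains a nonzero vector of $V_c$ and two vectors outside $V_c$. So in both cases $V_c\in\mathcal S$, at most two lines of $V_c$ belong to $\mathcal S$, and we may arrange that $a_4\notin S$. Let $\W_0$ consist of the members of $\W$ contained in $V_c$.

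Each member of $\W_1$ is a line $\langle a_i\rangle$ with $i\le3$, or a plane $\langle a_r,a_s\rangle$. For $i\le3$ assign $y_{i1}$ to $\langle a_i\rangle$ and to $\langle a_i,a_4\rangle$; at most one of these belongs to $\W_1$. Assign $y_{12},y_{22},y_{32}$ to $\langle a_1,a_2\rangle,\langle a_2,a_3\rangle,\langle a_3,a_1\rangle$, respectively. Then (1) and (2) hold.

If $U\subseteq V_c$ in (3), then $I$ is empty by (2). Otherwise put $y=\prod_{W\in I}y_W$, and let $W\in I$ have $y_W=y_{ij}$. As $W=W_c+\langle a_i\rangle$, it suffices to show that $a_i\in U$. If not, $U$ lies in a plane $\langle a_r,a_s\rangle$ with $r<s$ and $i\notin\{r,s\}$. By Lemma~\ref{lem:twist}(1), the symbol $(d_r,y)$ is split by $k(\sqrt{d_rd_s})$. This contradicts Lemma~\ref{lem:three}(2).
\end{proof}

Let $\Y$ be the group of square classes generated by the $y_W$. It embeds in $k_U^\times/k_U^{\times2}$ for every $U$. In the $\F_2$-vector space $\E=\F_2\times\Y$ put $\varepsilon_W=(1,y_W)$. The vector $(1,1)$ and the $\varepsilon_W$ with $W\in\W_1$ form a basis. For $U\subseteq V$ and $g\in\Gal(l/k)$ define
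\[
 \E_U=\langle\varepsilon_W:W\in\W,\ W\subseteq U\rangle,\qquad
 \E^g=\langle\varepsilon_W:W\in\W,\ g\text{ fixes }k_W\rangle.
\]

\begin{proposition}\label{prop:alpha}
There are $\alpha\in k^\times$ and a quaternion algebra $Q/k$ such that:
\begin{enumerate}
\item $\Gamma_V(l)=\varnothing$;
\item for every $W\in\W$, the class $Q+(\alpha,y_W)$ is split by $k_W$;
\item if $M\in\bPic(\Gamma_U)$ and $\partial M=mQ$ with $m\in\F_2$, then $\kappa(M)\in\Y$ and $(m,\kappa(M))\in\E_U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T_0$ be a nonempty finite set of places containing the archimedean places, those ramified in $l$, and those at which one of $2,\nu,y_W$ or, in case (B), $d_i$ is not a unit.

For every $g\in\Gal(l/k)$ and every linear form $\rho$ on $\E$ vanishing on $\E^g$, choose two places $v\notin T_0$ as follows: the Frobenius of $v$ on $l$ is $g$, and $y\in\Y$ is a square in $k_v$ precisely when $\rho(0,y)=0$. This is possible by Chebotarev's theorem and Lemma~\ref{lem:points}(2). Take all these places distinct, and call their set $T_1$. Let $Q$ have invariant $\frac12\rho(1,1)$ at each of them and zero elsewhere. It exists because the places come in pairs.

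For every $U$ and every $\xi\in\Sigma_U\setminus\Y$, the class $\xi$ is not a square in $k_U(\sqrt{\Y})$. By Chebotarev's theorem there are a place $v\notin T_0\cup T_1$ and an embedding $k_U\subset k_v$ such that $\Y$ consists of squares in $k_v$ and $\xi$ is a nonsquare unit. Let $T_2$ be the finite set of places so chosen.

Put $T=T_0\cup T_1\cup T_2$. The quotient of the id\`ele class group by the squares and the local units outside $T$ is finite. By class field theory and Chebotarev's theorem, each of its elements is represented by a uniformiser at a place outside $T$. Hence there is $\alpha\in k^\times$ which is a square at $T_0$, has odd valuation at $T_1\cup T_2$, and has even valuation at all other places except one, say $v_0$.

For $(m,y)\in\E$, the class $mQ+(\alpha,y)$ has invariant $\frac12\rho(m,y)$ at each place of $T_1$, and zero at every other place different from $v_0$. By reciprocity its invariant at $v_0$ is zero too. A place of $T_1$ has odd local degree in $k_U$ precisely when its Frobenius fixes $k_U$. Therefore
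\begin{equation}\label{eq:split}
 k_U\text{ splits }mQ+(\alpha,y)\quad\Longleftrightarrow\quad(m,y)\in\E^g\text{ for all }g\in\Gal(l/k_U).
\end{equation}
This proves (2).

For (1), take $v\in T_1$ with $g=1$, so that $l\subset k_v$. For $t\in k_v$, the elements $t^2-\alpha$ and $t^2-\nu^2\alpha$ have the same valuation. Thus $f_\alpha(t)$ has odd valuation, as does the leading coefficient of $f_\alpha$. Since $d$ is a unit, $\Delta_d(k_v)=\varnothing$. In particular Lemma~\ref{lem:twist}(2) applies to every $\Gamma_U$ of genus one.

In (3) we therefore have $mQ=(\alpha,\kappa(M))$ over $k_U$, with $\kappa(M)\in\Sigma_U$; this also holds when $\Gamma_U$ is a projective line. If $\kappa(M)\notin\Y$, the right side is nonzero at the corresponding place of $T_2$, whereas $Q$ is split there. Hence $\kappa(M)=y\in\Y$. Write
\[
 (m,y)=m_0(1,1)+\sum_{W\in I}\varepsilon_W,\qquad m_0\in\F_2,\quad I\subseteq\W_1.
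\]
Each $\E^g$ is spanned by basis vectors. By \eqref{eq:split}, every $g\in\Gal(l/k_U)$ fixes $k_W$ for all $W\in I$. So $W_c\subseteq U_c$, and Lemma~\ref{lem:points}(3) gives $W\subseteq U$. If $m_0=1$, every such $g$ also fixes $k_W$ for some $W\in\W_0$. Since $|\W_0|\le2$ and a group is not the union of two proper subgroups, one member of $\W_0$ lies in $U$. Thus $(m,y)\in\E_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)} and \textup{(3)}]
Choose $\alpha$ and $Q$ as in Proposition~\ref{prop:alpha}. For $W\in\W$ take $M_W\in\bPic(\Gamma_W)$ with $\kappa(M_W)=y_W$. Then $\partial M_W=Q$ by part (2) of that proposition, so $F_W$ splits $Q$. Taking $W\in\W_0$ also shows that $l$ splits $Q$. Conversely, if $F_U$ splits $Q$, then \eqref{eq:obstruction} and part (3) give $\E_U\ne0$, so $U\in\mathcal S$. Hence $Q_F$ is division and has pattern $\mathcal S$.

Part (3), with $U=V$ and $m=0$, gives a homomorphism $\kappa:\Pic(\Gamma_V)\to\Y$. The group $G$ is generated by $\Gal(l/k)$ and, in case (B), the involution $z\mapsto-z$. These fix $h$, and act on $E_d(l)$ by conjugation and by $-1$, respectively. As $\Y$ is defined over $k$, the homomorphism is $G$-invariant. It is compatible with pullback from every $\Gamma_U$.

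Let $\Y_0\subseteq\Y$ be generated by the products $y_Wy_{W'}$, where $W,W'$ are lines in $\W$. If $U$ is small, the members of $\W$ contained in $U$ are either all lines or $U$ alone. Part (3) with $m=0$ then gives $\kappa(\Pic(\Gamma_U))\subseteq\Y_0$. So $\phi=\kappa\bmod\Y_0$ satisfies the hypotheses of Proposition~\ref{prop:criterion}.

Let $I_0\subseteq\W$ consist of the planes in $\mathcal T_0$, together with one line if $S\ne\varnothing$. The subspace $0\times\Y_0$ of $\E$ is spanned by differences of the vectors $\varepsilon_W$ attached to lines. Hence the $\varepsilon_W$ with $W\in I_0$ are independent modulo this subspace. By Proposition~\ref{prop:criterion}, the classes $\delta_W(Q)$ with $W\in I_0$ are independent. They form a basis of $J_C$ by \eqref{eq:JC}, and equality holds in \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:other}]
Apply the construction to the pattern of all subspaces of dimension at least two. Write $Q=(a,c)$ and take any $e\in\dot V$. The form $\langle e,-a,-c,ac\rangle$ is anisotropic because $F_e$ does not split $Q$. All the classes $\delta_W(Q)$ for planes $W$ are independent, so \eqref{eq:nonsquare} has dimension $2^{n-1}-2$.
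\end{proof}

\section{Limits on the ground field}\label{sec:limits}
The vanishing of $N_1$ over number fields is known; see \cite{Tignol,STW}. We give a short proof valid in every degree. It uses the following theorem of Bayer-Fluckiger, Lee and Parimala \cite[Introduction]{BLP}. Given $m\ne3$ distinct quadratic extensions of a global field, an element which is everywhere locally a product of norms from them is globally such a product.

\begin{lemma}\label{lem:global}
For a global field $k$ and any finite subspace $V\subset k^\times/k^{\times2}$, the map $\beta:\B(V,k)\to\Br(k)$ is injective.
\end{lemma}
\begin{proof}
Use induction on $\dim V$. Write $V=V'\oplus\langle a\rangle$, and let $\xi=\xi'+a\otimes c$ lie in the kernel, with $\xi'\in V'\otimes k^\times$. Consider the fields $k(\sqrt d)$ with $d\in aV'$; their number is a power of two. If some class in $V'$ is a nonsquare at a place $v$, their local norm groups generate $k_v^\times$. Otherwise $(a,c)_v=\beta(\xi)_v=0$, and $c$ is a local norm. Hence $c=\prod_{d\in aV'}\N_df_d$. Then $\xi-\sum_d d\otimes\N_df_d$ lies in $V'\otimes k^\times$, and the induction hypothesis applies.
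\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trdeg}]
If $b(\mathcal S)>0$, combine Theorem~\ref{thm:main}(2) with Lemma~\ref{lem:global}. If $b(\mathcal S)=0$, it suffices to realise $\mathcal S$ over a number field, and we adapt \cite[Lemma 6.6]{Xu}. Let $U_1,\ldots,U_m$ be the maximal subspaces not in $\mathcal S$. For large $N$, the field $k=\Q(\zeta_{2^N-1})$ has more than $2m$ dyadic places, each of degree $N\ge n$. For each $U_i$ choose two of them, with linear maps $\F_2^n\to k_v^\times/k_v^{\times2}$ of kernel $U_i$. At one further place choose an injective map. Weak approximation gives an embedding $\F_2^n\to k^\times/k^{\times2}$ inducing these maps. The quaternion algebra ramified at the first $2m$ places is split by the field of $W$ precisely when $W$ lies in no $U_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
An anisotropic form of dimension three has the same kernel as the norm form of its quaternion algebra. Every anisotropic form of dimension four is similar to a norm form or to a form $\langle e,-a,-c,ac\rangle$. The bound thus follows from Theorems~\ref{thm:main}(1) and~\ref{thm:other}. If $S\ne\varnothing$, then $b(\mathcal S)\le p_n-(2^{n-1}-1)<p_n-1$. So equality requires a quaternion division algebra split by every plane. By Theorem~\ref{thm:main}, it only remains to show that no such algebra $Q$ exists over $F=k(t)$ when $n\ge4$ and $k$ has at most one dyadic place.

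Suppose that $Q$ has a nontrivial residue $u$ at a closed point $x$ of $\mathbb P^1_k$. The classes of even valuation at $x$ form a subspace $V'\subseteq V$ of codimension at most one. Choose a finite nondyadic place $v$ of $k(x)$ at which $u$ is a nonsquare and the residues of the classes in $V'$ are units. The kernel of $V'\to k(x)_v^\times/k(x)_v^{\times2}$ has dimension at least $n-2$, so it contains a plane $W$. The extension $F_W/F$ is unramified at $x$, with a residue field contained in $k(x)_v$. Thus $Q$ still has a nontrivial residue over $F_W$, a contradiction.

Hence $Q$ is unramified, and comes from $k$ by Faddeev's theorem. By reciprocity it is nonsplit at a nondyadic place $v$, possibly real. Specialise $V$ at a rational point where all its classes have even valuation. Since $k_v^\times/k_v^{\times2}$ has dimension at most two, some plane $W$ specialises to squares in $k_v$. Then $F_W$ has a place with residue field contained in $k_v$, so it does not split $Q$. This is again a contradiction.
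\end{proof}

\begin{remark}
For $n\ge4$ we do not know whether the value $p_n-1$ is attained over $k(t)$ for some number field $k$. By Corollary~\ref{cor:max}, such a field would need at least two dyadic places.
\end{remark}

\end{document}
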